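\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Pm}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\calF}{\mathcal F}
\newcommand{\glSurv}{\mathrm{glSurv}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rmk}[theo]{Remark}

\title{A short proof of the eigenvalue criterion for global survival of branching Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maillard and Tough showed that the sign of a generalised principal eigenvalue decides whether a branching Markov process with local branching can survive. We give a short proof of their theorem in its full generality. It consists of counting the leaves of a tree and applying the maximal inequality for supermartingales, and it needs no truncation, coupling or interpolation in time. We also answer their question about non-local branching: the survival criterion remains valid if every moment of the offspring law is bounded in space, but no finite number of moments suffices.
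\end{abstract}

\section{Introduction}

A non-degenerate Galton--Watson process can survive exactly when its mean offspring number exceeds one. With finitely many types, the Perron eigenvalue of the mean matrix plays the role of the mean \cite{Harris}. With infinitely many types, the population may persist while leaving every bounded region, so local and global survival must be distinguished. Local survival has a spectral description for branching Markov chains \cite{Muller} and for branching diffusions \cite{EK}. For global survival, Bertacchi and Zucca \cite{BZ} characterised the critical parameter of branching random walks on weighted graphs through bounded solutions of linear inequalities. Zucca \cite{Zucca} showed that in discrete time the mean matrix alone does not settle the matter.

Maillard and Tough \cite{MT} treated general state spaces. They extended the eigenvalues of Berestycki and Rossi \cite{BR} to the expectation semigroup, obtaining two numbers $\lambda'_{c,x}\le\lambda''_{c,x}$ for each starting point $x$. Their main theorem, \cite[Theorem 3.5]{MT}, says that the process dies out if $\lambda'_{c,x}<0$, and that under local branching it survives with positive probability if $\lambda'_{c,x}>0$. It also bounds the growth rate of the population by these two numbers. Its discrete-time version is \cite[Theorem 2.4]{MT}. See \cite{Arellano,RT} for applications.

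The substantial half is survival, and the only proof we know of in this generality is the original one. It truncates the offspring law, embeds the process in a larger tree which is then pruned, and extracts a minorising discrete-time process with bounded offspring \cite[Proposition 3.13]{MT}. It then applies the discrete-time theorem and returns to real times by a Borel--Cantelli argument. The upper bound on the growth rate uses a separate formula for $\lambda''_{c,x}$ and two more Borel--Cantelli arguments.

\paragraph{Main contributions.}
\begin{itemize}
\item We prove survival directly for the given process. Mark a few of the particles alive at time $t$. Counting the leaves of their family tree shows that the probability of seeing a mark is nearly the expected number of marks (Proposition~\ref{prop:linear}). This replaces the truncation and the coupling.
\item We obtain both growth bounds, at all times at once, from the maximal inequality (Lemma~\ref{lem:soft}). The formula for $\lambda''_{c,x}$ is no longer needed for this, although we include a short proof of it as well.
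\item We determine when the assumption of local branching can be removed from the survival criterion, in terms of moments of the offspring law. Whether that assumption is necessary was left open in \cite[Remark 3.6]{MT}.
\end{itemize}

Several ingredients are borrowed. The argument for extinction is that of \cite{MT}. Our product supermartingale is a variant of the one used there in discrete time, and belongs to the tradition of Neveu's multiplicative martingales \cite{Neveu}. Turning a small multiple of a linear subsolution into a nonlinear subsolution is a standard device for KPP equations, see e.g.\ \cite{BHR}. In expectation, our leaf count is the known evolution equation linking the nonlinear and linear semigroups \cite[Chapter 8]{HK}, \cite[Section 5.1]{CKM}. The two semigroups are compared under Perron--Frobenius hypotheses in \cite{AH}, and for power nonlinearities in \cite[Theorem 6.1]{KLR}. Our point is that a crude bound in this equation, which needs no spectral hypothesis, already yields the theorem. No result of \cite{MT} is used.

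\paragraph{Overview of the paper.}
Section~\ref{sec:discrete} treats discrete time, where the original proof is already short, and proves Lemma~\ref{lem:soft}. Section~\ref{sec:continuous} proves the main theorem, using only that lemma from Section~\ref{sec:discrete}. Section~\ref{sec:nonlocal}, on non-local branching, is not needed for the main theorem.

\section{Discrete-time results}\label{sec:discrete}

Let $E$ be a measurable space. As in \cite{MT}, $pB(E)$ denotes the measurable functions $E\to[0,\infty]$. Those that are bounded form $pB_b(E)$, and those bounded by $1$ form $pB_1(E)$. At each time step every particle, independently of the others, is replaced by a random finite or countable family of points of $E$, whose law depends measurably on its position.

The following notation serves in both discrete and continuous time. There are $N_t$ particles at time $t$, with positions $X^i_t$. The natural filtration is $(\calF_t)$, the law of the process started from one particle at $x$ is $\Pm_x$, and $\glSurv=\{N_t\ge1\text{ for all }t\}$. Set
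\[
Z_t(f)=\sum_i f(X^i_t),\qquad P_tf(x)=\E_x[Z_t(f)],\qquad
V_tf(x)=1-\E_x\Big[\prod_i\big(1-f(X^i_t)\big)\Big],
\]
where $f\in pB(E)$ in the first two expressions and $f\in pB_1(E)$ in the third. Suppose we \emph{mark} the particles alive at time $t$ independently, a particle at $y$ being marked with probability $f(y)$. Then $P_tf$ is the expected number of marks and $V_tf$ is the probability that there is at least one. In particular $V_tf\le P_tf$.

For a non-negative kernel $Q$ on $E$, define
\begin{align*}
\rho'_{c,x}(Q)&=\sup\{\rho\ge0:\ Qu\ge\rho u\text{ for some }u\in pB_b(E)\text{ with }u(x)>0\},\\
\rho''_{c,x}(Q)&=\inf\{\rho\ge0:\ Qu\le\rho u\text{ for some }u\in pB(E)\text{ with }u\ge1,\ u(x)<\infty\}.
\end{align*}
In this section $Q=P_1$, and we omit it from the notation.

\begin{theo}[{\cite[Theorem 2.4]{MT}}]\label{th:discrete}
Let $x\in E$.
\begin{enumerate}
\item Assume that every particle has finitely many children. If $\Pm_x(\glSurv)>0$, then $\rho'_{c,x}\ge1$.
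\item Let $u\in pB_b(E)$, $\rho\ge1$ and $\delta>0$ satisfy
\begin{equation}\label{eq:hyp}
\E_y\big[Z_1(u)e^{-\delta Z_1(u)}\big]\ge\rho u(y)\qquad\text{for all }y\in E.
\end{equation}
If $u(x)>0$, then $\Pm_x(\liminf_n\rho^{-n}N_n>0)>0$, and so $\Pm_x(\glSurv)>0$.
\item Assume that the number of children is bounded by a constant $K$. For every $\rho<\rho'_{c,x}$, \eqref{eq:hyp} holds for some $\delta>0$ and some $u\in pB_b(E)$ with $u(x)>0$. Hence, if $\rho'_{c,x}>1$, then $\Pm_x(\glSurv)>0$ and $\Pm_x(\liminf_nN_n^{1/n}\ge\rho)>0$ for every $\rho<\rho'_{c,x}$.
\item $\Pm_x$-almost surely, $\limsup_nN_n^{1/n}\le\rho''_{c,x}$.
\end{enumerate}
\end{theo}

\begin{rmk}
The finiteness assumption in Part 1 is implicit in \cite{MT} and cannot be omitted. If a particle at $x$ has infinitely many children, the $i$-th of which founds a line lasting exactly $i$ generations, then $N_n\ge1$ for all $n$ but $\rho'_{c,x}=0$.
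\end{rmk}

\subsection{Proofs}

We use the maximal inequality in the following form: a non-negative supermartingale $(M_t)$, indexed by a countable subset of $[0,\infty)$ containing $0$, satisfies $\Pm(\sup_tM_t\ge a)\le\E[M_0]/a$ for $a>0$.

The next lemma relies only on the branching property, so it holds in both discrete and continuous time. Fix $T>0$, and let $\T$ be either $T\N_0$ or $\Q_{\ge0}$. In discrete time, $T=1$ and $\T=\N_0$.

\begin{lem}\label{lem:soft}
\begin{enumerate}
\item[(i)] If the population is finite at all times, then $q(y)=\Pm_y(\glSurv)$ satisfies $P_tq\ge q$ for every $t$.
\item[(ii)] Let $\lambda\in\R$ and $u\in pB(E)$ satisfy $u\ge1$, $u(x)<\infty$ and $P_tu\le e^{\lambda t}u$ for $t\in\T$. Then $\sup_{t\in\T}e^{-\lambda t}N_t<\infty$, $\Pm_x$-almost surely.
\item[(iii)] Let $\lambda\ge0$, $\delta\in(0,1]$ and $u\in pB_1(E)$ satisfy
\begin{equation}\label{eq:sub}
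V_t(\theta u)\ge e^{\lambda t}\theta u\qquad\text{for all }\theta\in[0,\delta]\text{ and }t\in\T\cap[0,T].
\end{equation}
Then $\Pm_x\big(\inf_{t\in\T}e^{-\lambda t}N_t>0\big)\ge\delta u(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) On $\glSurv$, one of the finitely many particles alive at time $t$ has descendants at all later times. The expected number of such particles is $P_tq$.

(ii) The supermartingale $e^{-\lambda t}Z_t(u)$ starts at $u(x)<\infty$ and dominates $e^{-\lambda t}N_t$. Apply the maximal inequality.

(iii) Put $M_t=\prod_i\big(1-\delta e^{-\lambda t}u(X^i_t)\big)$. For $t,h\in\T$ with $h\le T$, the branching property and \eqref{eq:sub} with $\theta=\delta e^{-\lambda(t+h)}$ give
\[
\E_x[M_{t+h}\mid\calF_t]=\prod_i\big(1-V_h(\theta u)(X^i_t)\big)\le M_t.
\]
By the tower property, $(M_t)_{t\in\T}$ is a supermartingale. Since $1-M_t\le\delta e^{-\lambda t}N_t$,
\[
\Pm_x\Big(\inf_{t\in\T}e^{-\lambda t}N_t=0\Big)\le\Pm_x\Big(\sup_{t\in\T}M_t\ge1\Big)\le1-\delta u(x).\qedhere
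\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:discrete}]
Part 1 is Lemma~\ref{lem:soft}(i). Part 4 follows from Lemma~\ref{lem:soft}(ii) with $e^\lambda\downarrow\rho''_{c,x}$.

In Part 2, rescaling $u$ and $\delta$ and then decreasing $\delta$, we may assume $u\le1$ and $\delta\le1$. For $0<\theta\le\delta$, the inequality $1-e^{-z}\ge ze^{-z}$ gives
\[
V_1(\theta u)(y)\ge\E_y\big[1-e^{-\theta Z_1(u)}\big]\ge\theta\,\E_y\big[Z_1(u)e^{-\delta Z_1(u)}\big]\ge\rho\theta u(y).
\]
So Lemma~\ref{lem:soft}(iii) applies with $\lambda=\log\rho$.

In Part 3, take $\tilde\rho>\rho$ and $u\in pB_1(E)$ with $u(x)>0$ and $P_1u\ge\tilde\rho u$. As $Z_1(u)\le K$, \eqref{eq:hyp} holds once $e^{-\delta K}\tilde\rho\ge\rho$. The remaining claims follow from Part 2.
\end{proof}

\section{Continuous-time results}\label{sec:continuous}

The setting is that of \cite[Section 3]{MT}. The space $E$ is Lusin, and functions and kernels are Borel. A particle moves as a right process $X^0$ and dies at the lifetime $\tau\le\infty$ of that process, unless it branches first. At position $y$ it branches at rate $r(y)$, where $r$ is bounded. It is then replaced by $n\ge2$ children with probability $p_n(y)$, and their positions are drawn from a kernel $K_n(y,\cdot)$ on $E^n$. The children evolve independently by the same rules. The offspring law is uniformly integrable:
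\begin{equation}\label{eq:UI}
\lim_{k\to\infty}\ \sup_{y\in E}\ \sum_{n>k}np_n(y)=0.
\end{equation}
Branching is \emph{purely local} if children are always born at the position of their parent. We write $m(y)=\sum_nnp_n(y)$ and $C=\|r\|_\infty\|m\|_\infty<\infty$.

See \cite{BL} and \cite[Chapter 8]{HK} for the construction. We use the following standard properties.
\begin{enumerate}
\item[(a)] Finitely many particles are born in any bounded time interval, $t\mapsto N_t$ is right-continuous, and $P_t1\le e^{Ct}$.
\item[(b)] Record each branching event as a triple $(s,y,n)$: its time, place and number of children. For measurable $g\ge0$,
\[
\E_x\Big[\sum_{(s,y,n)}g(s,y,n)\Big]=\int_0^\infty P_s\Big[r\sum_np_n\,g(s,\cdot,n)\Big](x)\,ds.
\]
This is the statement that a living particle at $y$ branches into $n$ children at rate $r(y)p_n(y)$, summed over all particles.
\item[(c)] For purely local branching, the many-to-one formula holds:
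\[
P_tf(x)=\E_x\Big[f(X^0_t)\exp\Big(\int_0^tr(X^0_s)\big(m(X^0_s)-1\big)\,ds\Big);\ t<\tau\Big].
\]
\end{enumerate}

\subsection{Results}

The generalised principal eigenvalues are
\begin{align*}
\lambda'_{c,x}&=\sup\{\lambda\in\R:\ \exists u\in pB_1(E),\ u(x)>0,\ P_tu\ge e^{\lambda t}u\ \ \forall t\ge0\},\\
\lambda''_{c,x}&=\inf\{\lambda\in\R:\ \exists u\in pB(E),\ u\ge1,\ u(x)<\infty,\ P_tu\le e^{\lambda t}u\ \ \forall t\ge0\}.
\end{align*}
We use the conventions $\sup\emptyset=\log0=-\infty$. Here is the main theorem.

\begin{theo}[{\cite[Theorem 3.5]{MT}}]\label{th:main}
Let $x\in E$.
\begin{enumerate}
\item If $\Pm_x(\glSurv)>0$, then $\lambda'_{c,x}\ge0$.
\item Assume that branching is purely local. If $\lambda'_{c,x}>0$, then $\Pm_x(\glSurv)>0$ and
\[
\Pm_x\Big(\liminf_{t\to\infty}\frac1t\log N_t\ge\lambda\Big)>0\qquad\text{for every }\lambda<\lambda'_{c,x}.
\]
Whatever the sign of $\lambda'_{c,x}$, we have $\lambda'_{c,x}=\frac1T\log\rho'_{c,x}(P_T)$ for every $T>0$.
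\item $\Pm_x$-almost surely, $\limsup_{t\to\infty}\frac1t\log N_t\le\lambda''_{c,x}$.
\end{enumerate}
\end{theo}

The companion result on expected growth plays no part in our proof of Theorem~\ref{th:main}. We include it because it too has a short proof.

\begin{theo}[{\cite[Theorem 3.3]{MT}}]\label{th:mean}
For all $x\in E$,
\[
\lambda'_{c,x}\le\liminf_{t\to\infty}\frac1t\log\E_x[N_t]\le\limsup_{t\to\infty}\frac1t\log\E_x[N_t]=\lambda''_{c,x}.
\]
\end{theo}

\subsection{Proofs}

\subsubsection{Proof of Parts 1 and 3 of Theorem~\ref{th:main}}

Part 1 is Lemma~\ref{lem:soft}(i). For Part 3, let $\lambda>\lambda''_{c,x}$. By Lemma~\ref{lem:soft}(ii), $e^{-\lambda t}N_t$ is almost surely bounded over rational $t\ge0$, and hence over all $t\ge0$ by right-continuity. Let $\lambda\downarrow\lambda''_{c,x}$ along a sequence.\qed

\subsubsection{Proof of Part 2 of Theorem~\ref{th:main}}

The key step is that the inequality $V_tf\le P_tf$ can almost be reversed when $f$ is small.

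\begin{prop}\label{prop:linear}
Assume that branching is purely local. For all $T,\varepsilon>0$ there is $\delta\in(0,1]$ such that
\[
V_tf\ge e^{-\varepsilon t}P_tf\qquad\text{for all }t\in[0,T]\text{ and all }f\in pB(E)\text{ with }f\le\delta.
\]
\end{prop}

\begin{proof}
Run the process up to time $t$, mark the particles then alive using $f$, and let $Y$ be the number of marks. Call a particle \emph{good} if it is marked or has a marked descendant. For each branching event $e$ up to time $t$, let $D_e$ be the number of good children born at $e$. Then
\begin{equation}\label{eq:leaves}
(Y-1)^+=\sum_e(D_e-1)^+.
\end{equation}
Indeed, both sides vanish if $Y=0$. Otherwise the good particles form a finite rooted tree with $Y$ leaves, and in such a tree each vertex with $d\ge1$ children adds $d-1$ leaves to an initial count of one.

The left side of \eqref{eq:leaves} has expectation $P_tf(x)-V_tf(x)$. On the right, condition on an event $e=(s,y,n)$. Its children start independently from $y$, so $D_e$ is binomial with parameters $n$ and
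\[
w=V_{t-s}f(y)\le P_{t-s}f(y)\le\eta,\qquad\text{where }\eta=\delta e^{CT}.
\]
Since $(D_e-1)^+$ is at most $D_e$ and at most $D_e(D_e-1)$, its conditional mean is at most
\[
\min(nw,n^2w^2)\le n\min(1,n\eta)\,P_{t-s}f(y).
\]
Put $\kappa=\sup_yr(y)\sum_nnp_n(y)\min(1,n\eta)$. Summing over events by (b), we obtain
\[
P_tf-V_tf\le\kappa\int_0^tP_sP_{t-s}f\,ds=\kappa t\,P_tf.
\]
For every $k$ we have $\kappa\le\|r\|_\infty\big(k^2\eta+\sup_y\sum_{n>k}np_n(y)\big)$, so $\kappa\to0$ as $\delta\to0$ by \eqref{eq:UI}. Choose $\delta$ so that $1-\kappa T\ge e^{-\varepsilon T}$. By convexity, $1-\kappa t\ge e^{-\varepsilon t}$ on $[0,T]$.
\end{proof}

\emph{Survival and growth.} It is enough to consider $0\le\lambda<\lambda'_{c,x}$. Choose $\varepsilon>0$ and $u\in pB_1(E)$ with $u(x)>0$ and $P_tu\ge e^{(\lambda+\varepsilon)t}u$ for all $t$. Proposition~\ref{prop:linear} with $T=1$ provides $\delta$ such that
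\[
V_t(\theta u)\ge e^{-\varepsilon t}\theta P_tu\ge e^{\lambda t}\theta u\qquad\text{for }\theta\in[0,\delta],\ t\in[0,1].
\]
Lemma~\ref{lem:soft}(iii) with $\T=\Q_{\ge0}$ and the right-continuity of $N$ now give
\begin{equation}\label{eq:growth}
\Pm_x\Big(\inf_{t\ge0}e^{-\lambda t}N_t>0\Big)>0.
\end{equation}
On this event the process survives and $\liminf_t\frac1t\log N_t\ge\lambda$.

\medskip
\emph{The identity.} Write $\sigma=\frac1T\log\rho'_{c,x}(P_T)$. The definitions give $\lambda'_{c,x}\le\sigma$. Suppose the inequality is strict. By (c), adding local binary branching at a constant rate $a$ multiplies $P_t$ by $e^{at}$, and adding killing at rate $a$ multiplies it by $e^{-at}$. Both operations preserve our assumptions and shift $\lambda'_{c,x}$ and $\sigma$ by the same amount. We may therefore assume $\lambda'_{c,x}<0<\sigma$.

Then $P_Tu\ge e^{\varepsilon T}u$ for some $\varepsilon>0$ and some $u\in pB_1(E)$ with $u(x)>0$. Proposition~\ref{prop:linear} gives $V_T(\theta u)\ge\theta u$ for all small $\theta$. Lemma~\ref{lem:soft}(iii), with $\T=T\N_0$ and $\lambda=0$, shows that $\Pm_x(\glSurv)>0$. This contradicts Part 1, and the proof of Theorem~\ref{th:main} is complete.\qed

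\subsubsection{Proof of Theorem~\ref{th:mean}}

We have $\E_x[N_t]=P_t1(x)$. Comparing $1$ with the functions $u$ in the two definitions shows that the lower limit is at least $\lambda'_{c,x}$ and the upper limit is at most $\lambda''_{c,x}$.

Now let $\lambda$ exceed the upper limit. Put $S_t=e^{-\lambda t}P_t$, $a=C+|\lambda|+1$ and
\[
u=1+a\int_0^\infty S_s1\,ds.
\]
Then $u\ge1$ and $u(x)<\infty$. By (a), $S_t1\le e^{a(t-s)}S_s1$ for $0\le s\le t$, whence
\[
a\int_0^tS_s1\,ds\ge(1-e^{-at})S_t1\ge S_t1-1.
\]
Therefore $S_tu=S_t1+a\int_t^\infty S_s1\,ds\le u$ for all $t$, and so $\lambda''_{c,x}\le\lambda$.\qed

\section{Non-local branching: an extension and a counter-example}\label{sec:nonlocal}

Write $A_k=\sup_y\sum_nn^kp_n(y)$. We now allow arbitrary kernels $K_n$.

\begin{theo}\label{th:nonlocal}
\begin{enumerate}
\item If $A_k<\infty$ for every $k$, then \eqref{eq:growth} holds whenever $0\le\lambda<\lambda'_{c,x}$. In particular, $\lambda'_{c,x}>0$ implies $\Pm_x(\glSurv)>0$.
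\item For every integer $k\ge2$ there are a process as in Section~\ref{sec:continuous} and a point $x$ with $A_k<\infty$, $\lambda'_{c,x}\ge1/4$ and $\Pm_x(\glSurv)=0$.
\end{enumerate}
\end{theo}

\subsection{Proof of Part 1}

With $\ell$ particles present, a branching into $n$ children increases $N_t^j$ by at most $jn^j\ell^{j-1}$. Stopping when $N_t$ first exceeds a large level, and using Gronwall's and Fatou's lemmas, we get $\E_y[N_t^j]\le e^{C_jt}$ with $C_j=j\|r\|_\infty A_j$.

Choose $\mu>\lambda$ and $u\in pB_1(E)$ with $u(x)>0$ and $P_tu\ge e^{\mu t}u$ for all $t$. Fix an integer $k$ with $\mu-(C_1+1)/k\ge\lambda$, and set
\[
\alpha=1+1/k,\qquad\delta=\tfrac12e^{-C_{k+1}},\qquad G_t=1-\delta+\delta N_t.
\]
We verify \eqref{eq:sub} for $u^\alpha$, with $T=1$.

Mark the particles at time $t$ using some $f\le\delta$. Given $\calF_t$, the number of marks has mean $Z_t(f)$ and second moment at most $Z_t(f)G_t$. By Cauchy--Schwarz, $V_tf(y)\ge\E_y[Z_t(f)/G_t]$. Next, H\"older's inequality for the measure $\E_y\sum_i$, with exponents $\alpha$ and $k+1$, gives
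\[
\big(P_tu(y)\big)^\alpha\le\E_y\big[Z_t(u^\alpha)/G_t\big]\ \E_y\big[N_tG_t^k\big]^{1/k}.
\]
For $t\le1$, convexity and the choice of $\delta$ give
\[
\E_y[N_tG_t^k]\le(1-\delta)e^{C_1t}+\delta e^{C_{k+1}t}\le e^{C_1t}+t\le e^{(C_1+1)t}.
\]
Combining the three bounds, for $\theta\le\delta$ and $t\le1$,
\[
V_t(\theta u^\alpha)\ge e^{(\alpha\mu-(C_1+1)/k)t}\,\theta u^\alpha\ge e^{\lambda t}\theta u^\alpha.
\]
Lemma~\ref{lem:soft}(iii) and right-continuity give \eqref{eq:growth}.\qed

\subsection{Proof of Part 2}

As in \cite[Section 5.1]{MT}, we force the population through sparse bottlenecks. Here a particle that gets through has so many children that $\lambda'_{c,x}$ stays positive.

Let $E=\N_0\cup\{\dagger\}$ and $b=3\cdot2^{k-2}$. Particles do not move. At $\dagger$ they die at rate $1$ and never branch, and we set $p_2(\dagger)=1$. At $j\in\N_0$ they are not killed and they branch at rate $1$, in one of two ways.
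\begin{itemize}
\item If $j$ is \emph{ordinary}, there are $b$ children, all at $j+1$. Put $m_j=b$.
\item If $j$ is a \emph{bottleneck}, then with probability $2^{-kj}$ there are $2^j$ children at $j+1$, and otherwise there are two children at $\dagger$. Put $m_j=2^{-(k-1)j}$.
\end{itemize}
Thus $m_j$ is the mean number of children at $j+1$. Also $A_k\le\max(b^k,2^k+1)$, which implies \eqref{eq:UI}.

Set $u(\dagger)=0$ and $u(0)=1$. Recursively, declare $j$ a bottleneck if $\frac54\,2^{(k-1)j}u(j)\le1$ and ordinary otherwise, and set $u(j+1)=5u(j)/(4m_j)$. Then $0$ is ordinary and $u\le1$. Each ordinary site multiplies $2^{(k-1)j}u(j)$ by $5/6$, so there are infinitely many bottlenecks.

The semigroup $(P_t)$ has a bounded generator $L$, with $Lu(\dagger)=0$ and
\[
Lu(j)=m_ju(j+1)-u(j)=\tfrac14u(j).
\]
Hence $P_tu=e^{t/4}u$ and $\lambda'_{c,0}\ge1/4$.

On the other hand, starting from $0$, the expected number of particles ever present at $j$ is $m_0\cdots m_{j-1}\le b^j$. If $j$ is a bottleneck, the site $j+1$ is therefore reached with probability at most $b^j2^{-kj}=(3/4)^j$. Almost surely, then, only finitely many sites are visited and only finitely many particles are born. Each lives for a finite time, so $\Pm_0(\glSurv)=0$.\qed

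\begin{thebibliography}{99}

\bibitem{Arellano} A. Arellano Arias. A shape theorem for periodic branching diffusion. arXiv:2608.17031, 2026.

\bibitem{AH} S. Asmussen and H. Hering. \emph{Branching Processes}. Birkh\"auser, 1983.

\bibitem{BHR} H. Berestycki, F. Hamel and L. Rossi. Liouville-type results for semilinear elliptic equations in unbounded domains. \emph{Ann. Mat. Pura Appl.} 186, 2007.

\bibitem{BR} H. Berestycki and L. Rossi. Generalizations and properties of the principal eigenvalue of elliptic operators in unbounded domains. \emph{Comm. Pure Appl. Math.} 68, 2015.

\bibitem{BZ} D. Bertacchi and F. Zucca. Characterization of critical values of branching random walks on weighted graphs through infinite-type branching processes. \emph{J. Stat. Phys.} 134, 2009.

\bibitem{BL} L. Beznea and O. Lupa\c{s}cu. Measure-valued discrete branching Markov processes. \emph{Trans. Amer. Math. Soc.} 368, 2016.

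\bibitem{CKM} N. Cardona-Tob\'on, A. E. Kyprianou and P. Mart\'in-Ch\'avez. Critical non-local spatial branching processes with infinite variance conditioned on survival. arXiv:2507.17858, 2025.

\bibitem{EK} J. Engl\"ander and A. E. Kyprianou. Local extinction versus local exponential growth for spatial branching processes. \emph{Ann. Probab.} 32, 2004.

\bibitem{Harris} T. E. Harris. \emph{The Theory of Branching Processes}. Springer, 1963.

\bibitem{HK} E. Horton and A. E. Kyprianou. \emph{Stochastic Neutron Transport and Non-Local Branching Markov Processes}. Birkh\"auser, 2023.

\bibitem{KLR} E. T. Kolkovska, J. A. L\'opez-Mimbela and J. H. Ram\'irez-Gonz\'alez. Critical branching systems with general lifetimes: Hunt motions and applications to semilinear equations. arXiv:2611.10339, 2026.

\bibitem{MT} P. Maillard and O. Tough. Generalised principal eigenvalues and global survival of branching Markov processes. arXiv:2505.12127, 2025.

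\bibitem{Muller} S. M\"uller. A criterion for transience of multidimensional branching random walk in random environment. \emph{Electron. J. Probab.} 13, 2008.

\bibitem{Neveu} J. Neveu. Multiplicative martingales for spatial branching processes. In \emph{Seminar on Stochastic Processes, 1987}. Birkh\"auser, 1988.

\bibitem{RT} L. Rossi and O. Tough. Sharp dimension threshold for unique FKPP steady states and BBM recurrence. arXiv:2610.17121, 2026.

\bibitem{Zucca} F. Zucca. Survival, extinction and approximation of discrete-time branching random walks. \emph{J. Stat. Phys.} 142, 2011.

\end{thebibliography}

\end{document}
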